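\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\EXP}{\textup{\texttt{EXPTIME}}}
\newcommand{\NP}{\textup{\texttt{NP}}}
\newcommand{\PT}{\textup{\texttt{P}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\un}{\underline{n}}
\newcommand{\uM}{\underline{M}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[Flexible interpolation]{Flexible interpolation and the complexity of Mal'cev conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
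We show that it is \texttt{EXPTIME}-hard to distinguish finite algebras in which every operation is a term operation from those in which no term other than a variable is idempotent. This settles several long-standing problems: it is \texttt{EXPTIME}-complete to decide whether a finite algebra has a Mal'cev term, whether it has a majority term, and whether it is primal. More generally, every nontrivial idempotent Mal'cev condition that holds in some finite algebra with at least two elements is \texttt{EXPTIME}-hard to test, already for algebras with a single binary operation. We also determine the complexity of primality and of functional completeness in every finite signature.
\end{abstract}

\maketitle

Much of what one wants to know about a finite algebra concerns the operations that can be composed from its basic ones. The oldest question of this kind comes from logic. Given the truth tables of some connectives on $n$ truth values, can every connective be expressed in terms of them? In algebraic language, is the given algebra \emph{primal}? Rosenberg's description of the maximal clones \cite{ros} gives a criterion for each $n$, but the criterion involves relations of arity as large as $n$, and it does not yield an efficient test when $n$ is part of the input.

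Usually one asks for much less than primality. A \emph{Mal'cev term} is a ternary term satisfying $m(x,x,y)\approx m(y,x,x)\approx y$, and a \emph{majority term} is one satisfying $m(x,x,y)\approx m(x,y,x)\approx m(y,x,x)\approx x$. The existence of such terms gives the two most familiar examples of \emph{Mal'cev conditions}. The first characterises the congruence permutable varieties, and both have been central to the study of constraint satisfaction. Each of the three properties mentioned so far can be decided in exponential time by listing all ternary term operations. Can one do better?

For idempotent algebras there are polynomial time tests for Mal'cev terms, majority terms and many other conditions; see Freese and Valeriote \cite{FV}, Horowitz \cite{hor} and Kazda and Valeriote \cite{KV}. For arbitrary finite algebras, Freese and Valeriote proved \EXP-completeness for a number of conditions, among them congruence distributivity, congruence modularity and the existence of a Taylor term or a semilattice term. Their reductions start from the clone membership problem, whose \EXP-completeness is due to Friedman and to Bergman, Juedes and Slutzki \cite{BJS}, and they make the required terms available only if a given function can be generated. Horowitz extended this method to a broad class of conditions that can be satisfied by \emph{constant-projection blends}, that is, by operations whose value is always either one fixed element or one fixed argument. No Mal'cev or near unanimity operation on two or more elements has this form, and the complexity of testing for such terms was left open in \cite{FV,hor}. The problems for Mal'cev terms and for primality are also discussed in Willard's lectures \cite{wil}. Later work has provided upper bounds. Kazda and Zhuk \cite{KZ} showed that the existence of a cube term is in \EXP, and Kazda, Opr\v{s}al, Valeriote and Zhuk \cite{KOVZ} showed that the existence of a minority term is in \NP\ for idempotent algebras. We know of no earlier proof that primality, or the existence of a Mal'cev or majority term, is even \NP-hard. (The corresponding questions for polymorphisms of a given relational structure are different problems; see \cite{CL,BW,DS}.)

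Our approach comes from Jackson's article \cite{jac} on flexible constraint satisfiability, which builds on Gottlob \cite{got} and on Abramsky, Gottlob and Kolaitis \cite{AGK}. The reductions there produce instances that either have no solution, or have so many solutions that every small, locally compatible partial assignment extends to one. Every class lying between these extremes is then hard to recognise, and Jackson uses this to prove \NP-hardness of membership throughout an interval of semigroup pseudovarieties. The same principle underlies the All or Nothing Theorem of Ham and Jackson \cite{HJ}. We need none of the theorems of these articles, but we adopt their strategy, with term operations in the role of solutions. At the flexible extreme are the primal algebras, where every partial operation extends to a term operation. At the other are the algebras that we call \emph{inert}, where no proper term is idempotent. A single reduction that always lands at one of these extremes deals with all the conditions between them.

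Aiming for primality also shows how to avoid constant-projection blends. We do not build any particular Mal'cev or majority operation into the algebra. Instead, terms are always able to read the coordinates of their arguments and to compute any function of these coordinates. The hard computation is needed only at the last step, to turn coordinates back into an element.

\subsection*{Results and structure}
Part \ref{part:prelim} contains the definitions and some elementary observations. Part \ref{part:gap} contains the reductions. Its main result is Theorem \ref{thm:gap}, which shows that it is \EXP-hard to distinguish primal algebras from inert ones. The algebras have one binary and one unary operation, and for any fixed $k$ we can arrange that in both cases every partial operation on at most $k$ points extends to a term operation. Section \ref{sec:groupoid} transfers the construction to a single binary operation.

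Part \ref{part:app} gives the applications. Theorem \ref{thm:idem} classifies the complexity of every strong idempotent Mal'cev condition in every finite signature: the problem is either trivial or \EXP-complete. Corollary \ref{cor:list} records the cases of Mal'cev, majority, minority, Pixley, near unanimity and edge terms. Theorem \ref{thm:pointed} treats conditions that need not be idempotent, and identifies exactly which of them can be reached by a reduction with primal YES instances. Theorem \ref{thm:primal} classifies the complexity of primality and functional completeness by signature. As $\PT\neq\EXP$, the hardness results rule out polynomial time algorithms without any unproved assumption. Finally, Proposition \ref{pro:long} gives primal algebras whose shortest Mal'cev and majority terms have doubly exponential length.

\part{Preliminaries: terms, identities and interpolation}\label{part:prelim}

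\section{Mal'cev conditions and primality}\label{sec:malcev}
Algebras are finite and of finite signature, and as inputs they are given by their operation tables. Hardness refers to polynomial time many-one reductions. A \emph{groupoid} is an algebra with one binary operation. A \emph{polynomial term} over $\bA$ is a term in which elements of $A$ may appear as constants, and a \emph{polynomial operation} is an operation induced by such a term. The \emph{length} $|u|$ of a term or polynomial term $u$ is the number of occurrences of variables and constants in it. Term operations and polynomial operations always have positive arity. An operation $F$ is \emph{idempotent} if $F(a,\dots,a)=a$ for all $a$.

An algebra with at least two elements is \emph{primal} if every operation of positive arity on its universe is a term operation, and \emph{functionally complete} if every such operation is a polynomial operation. We write $\un$ for $\{0,\dots,n-1\}$, and use the following classical example.

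\begin{thm}[Webb \cite{web}]\label{thm:webb}
For every $n\geq 2$, the groupoid on $\un$ with operation $w_n(i,j)=\max(i,j)+1 \pmod n$ is primal.
\end{thm}

A \emph{strong Mal'cev condition} is a finite set $\Sigma$ of identities in operation symbols of positive arity. (A constant is represented by a unary symbol $c$ with $c(x)\approx c(y)$.) An algebra \emph{satisfies} $\Sigma$ if the symbols can be interpreted by term operations so that the identities hold. By a \emph{Mal'cev condition} we mean any disjunction of a nonempty family of strong ones. It is \emph{idempotent} if each member of the family entails the idempotence of all its symbols. It is \emph{trivial} if it can be satisfied by projections on a two-element set, or equivalently on any set with at least two elements. We call it \emph{finitely realisable} if some finite algebra with at least two elements satisfies it.

\begin{lem}\label{lem:power}
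If a Mal'cev condition is satisfied by an algebra of size $m\geq 2$, then it is satisfied by every primal algebra whose size is a power of $m$.
\end{lem}
\begin{proof}
Identities are preserved by direct powers, so there are suitable operations on every set of size $m^j$. In a primal algebra these are term operations.
\end{proof}

The next lemma is standard.

\begin{lem}\label{lem:upper}
Primality, functional completeness and the satisfaction of any fixed strong Mal'cev condition are decidable in \EXP, even when the signature is part of the input.
\end{lem}
\begin{proof}
For fixed $r$, the $r$-ary term operations form the subalgebra of $\bA^{A^r}$ generated by the projections. It has at most $|A|^{|A|^r}$ elements and can be listed in exponential time. We may then try every interpretation of the symbols of a fixed strong condition. By Theorem \ref{thm:webb}, an algebra with at least two elements is primal if and only if all binary operations are term operations. For functional completeness, first adjoin all constants.
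\end{proof}

\section{Robust interpolation and inert algebras}\label{sec:inert}
Following the terminology for constraint problems in \cite{AGK,jac}, we say that $\bA$ is \emph{${\leq}k$-robust} if every partial operation on $A$ whose domain has at most $k$ points extends to a term operation. This is also known as the $k$-interpolation property. An algebra with at least two elements is primal exactly when it is ${\leq}k$-robust for all $k$.

We say that $\bA$ is \emph{inert} if $|A|\geq 2$ and the only polynomial term in the variable $x$ that induces the identity map on $A$ is $x$ itself. The \emph{pointed set} is the algebra on $\{0,1\}$ whose only basic operation is the constant $0$. Its term operations are the projections and the operations with constant value $0$.

\begin{lem}\label{lem:inert}
Let $\bA$ be inert.
\begin{enumerate}[\rm(i)]
\item Every idempotent polynomial operation of $\bA$ is a projection. In particular, $\bA$ is not functionally complete.
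\item Every Mal'cev condition satisfied by $\bA$ is satisfied by the pointed set.
\end{enumerate}
\end{lem}
\begin{proof}
If a polynomial term induces an idempotent operation, then replacing all its variables by $x$ gives a polynomial term inducing the identity. So the original term is a variable. This proves (i), as every set with at least two elements carries an idempotent operation that is not a projection.

For (ii), let $\mathbf{N}$ be the algebra on $\{0,1\}$, in the signature of $\bA$, in which all basic operations have constant value $0$. Suppose that $u\approx v$ holds in $\bA$. If one side is a variable, then the other side is idempotent and so is a variable too. It is the same variable, because $|A|\geq2$. If neither side is a variable, then both are constantly $0$ in $\mathbf{N}$. Thus $\mathbf{N}$ satisfies every identity of $\bA$, and hence every Mal'cev condition that $\bA$ satisfies. Finally, every term operation of $\mathbf{N}$ is a term operation of the pointed set.
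\end{proof}

\part{Primal or inert}\label{part:gap}
We make three reductions. The first turns a generation problem into a system of equations over partial groupoids, in which the unknown is a term. The second turns this system into an algebra that is either primal or inert. The third replaces that algebra by a groupoid.

\section{Systems of partial groupoids}\label{sec:system}
Our source of hardness is the following theorem.

\begin{thm}[Kozik \cite{koz}]\label{thm:kozik}
There is a finite algebra $\bK$ of finite signature for which the following problem is \EXP-complete: given $a_1,\dots,a_\ell,b\in K^n$, where $\ell,n\geq1$, decide whether $b$ lies in the subalgebra of $\bK^n$ generated by $a_1,\dots,a_\ell$.
\end{thm}

Kozik proves hardness for the special case of deciding whether a given operation is a term operation of $\bK$. We may replace any nullary operations of $\bK$ by constant unary ones, so we assume that there are none.

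Let $\bG_0,\dots,\bG_{n-1}$ be partial groupoids on a common finite set $G$, and let $g,h$ be distinct elements of $G$. For a groupoid term $t$ in the single variable $x$, let $t[i]$ be the value of $t$ in $\bG_i$ at $x=g$. It is undefined if any product in the evaluation is undefined. We call $\cG=(\bG_0,\dots,\bG_{n-1};g,h)$ a \emph{system} if every such term $t$ satisfies
\begin{equation}\label{eq:star}
\text{if $t[i]=h$ for some $i$, then each $t[j]$ is either $h$ or undefined.}\tag{$*$}
\end{equation}
The term $t$ \emph{solves} a set $J\subseteq\un$ if $t[i]=h$ for all $i\in J$, and is a \emph{solution} of $\cG$ if it solves $\un$. The system is \emph{$k$-solvable} if every set of at most $k$ indices is solved by some term. Repeating members of the list $\bG_0,\dots,\bG_{n-1}$ preserves \eqref{eq:star} and $k$-solvability, and does not change the set of solutions.

\begin{lem}\label{lem:system}
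Fix $k\geq1$. From an instance $a_1,\dots,a_\ell,b$ of the problem in Theorem \ref{thm:kozik} one can construct, in polynomial time, a $k$-solvable system that has a solution if and only if the instance is a YES instance.
\end{lem}
\begin{proof}
By repeating coordinates we may assume that $n>k$. Index the coordinates by $\un$, and let $R$ be the subuniverse generated by $a_1,\dots,a_\ell$. Let $\sigma_1,\dots,\sigma_L$ be a list of the generators, the operation symbols of $\bK$ and the $k$-element subsets of $\un$. We use the familiar device of supplying the arguments of an operation one at a time. The set $G$ is the disjoint union of $\{c_0,\dots,c_L\}$, $K$, $\{h\}$ and the set of sequences $\langle f,d_1,\dots,d_j\rangle$, where $f$ is an operation symbol of $\bK$, the number $j\geq0$ is less than the arity of $f$, and $d_1,\dots,d_j\in K$. Put $g=c_0$. Exactly the following products are defined in $\bG_i$.
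\begin{itemize}
\item For $0\leq j<L$, the product $c_jc_0$ is $c_{j+1}$.
\item For $1\leq j\leq L$, the product $c_0c_j$ is $a(i)$ if $\sigma_j$ is a generator $a$, is $\langle f\rangle$ if $\sigma_j$ is an operation symbol $f$, and is $h$ if $\sigma_j$ is a subset containing $i$.
\item For $d\in K$, the product $\langle f,d_1,\dots,d_j\rangle\, d$ is $f^{\bK}(d_1,\dots,d_j,d)$ if $f$ has arity $j+1$, and is $\langle f,d_1,\dots,d_j,d\rangle$ otherwise.
\item The product $c_0\,b(i)$ is $h$.
\end{itemize}
As $\bK$ and $k$ are fixed, these tables can be written down in polynomial time.

We claim that for each term $t$ the tuple $(t[i])_{i\in\un}$ has one of four types.
\begin{itemize}
\item[(T1)] It is constant, with value some $c_j$.
\item[(T2)] It is $(\langle f,r_1(i),\dots,r_j(i)\rangle)_{i\in\un}$ for some $f$ and some $r_1,\dots,r_j\in R$.
\item[(T3)] It is an element of $R$.
\item[(T4)] Each entry is $h$ or undefined, and if all entries are $h$ then $b\in R$.
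\end{itemize}
The term $x$ has type (T1). A product of two tuples of type (T1) has one of the four types; here we use $n>k$ to see that a subset $\sigma_j$ does not give $h$ in every coordinate. Type (T2) times type (T3) has type (T2) or (T3). Type (T1) times an element $r$ of $R$ has type (T4), since all its entries can be $h$ only if $r=b$. Every other combination is undefined in all coordinates. The claim follows by induction.

The claim gives \eqref{eq:star}, and shows that $b\in R$ if there is a solution. Conversely, every constant tuple $c_j$ is the value of a term. Hence so is every generator, and so, by the second and third rules, is every element of $R$. If $t$ has value $b$, then $xt$ is a solution. Finally, if $\sigma_j$ is a $k$-element subset and $t$ has constant value $c_j$, then $xt$ solves $\sigma_j$. So the system is $k$-solvable.
\end{proof}

\section{The algebra of a system}\label{sec:main}
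Let $\cG=(\bG_0,\dots,\bG_{n-1};g,h)$ be a system, let $q=|G|$, and assume that $n\geq q+3$. Rename the elements of $G$ so that $G=\{3,\dots,q+2\}$. Choose any set $A$ with
\[
\un\times\{0,\dots,q+2\}\ \subseteq\ A\ \subseteq\ \un\times\un.
\]
The choice matters only for the size of $A$. For $i\in\un$ we write
\[
s_i=(i,1),\quad p_i=(i,2),\quad g_i=(i,g),\quad h_i=(i,h),\quad W_i=\{i\}\times G,
\]
and we put $o=(0,0)$ and $P=\{p_i\mid i\in\un\}$. The algebra $\bA_\cG=\langle A;\cdot,\pi\rangle$ has a binary operation and a unary operation, given by the following rules.
\begin{enumerate}
\item $\pi(s_i)=p_i$ and $\pi(p_i)=g_i$.
\item $o\cdot(i,j)=s_i$ and $(i,j)\cdot o=s_j$, for all $(i,j)\in A$.
\item $p_i\cdot p_j=s_{w_n(i,j)}$.
\item $(i,a)\cdot(i,b)=(i,c)$ whenever $a,b\in G$ and $ab=c$ in $\bG_i$.
\item $h_i\cdot p_j=(i,j)$ whenever $(i,j)\in A$.
\item All other values of both operations are $o$.
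\end{enumerate}
The two parts of (2) agree that $o\cdot o=s_0$, and the rules do not otherwise overlap.

Rule (2) reads the coordinates of an element, rule (3) computes with coordinates, and rule (5) reassembles an element from them. To use (5) one must first get from $g_i$ to $h_i$, and doing this for all $i$ by one term amounts to solving the system. The next two lemmas make this precise.

\begin{lem}\label{lem:yes}
If some term solves $J\subseteq\un$, then every operation on $A$ with values in $J\times\un$ is a term operation of $\bA_\cG$. In particular, $\bA_\cG$ is primal if $\cG$ has a solution, and is ${\leq}k$-robust if $\cG$ is $k$-solvable.
\end{lem}
\begin{proof}
By (1) and (6), the term $\pi^3(x)$ has constant value $o$. So $\alpha(x)=\pi(o\cdot x)$ and $\beta(x)=\pi(x\cdot o)$ are term operations, and they send $(i,j)$ to $p_i$ and $p_j$ respectively. By (1) and (3) we have $\pi(p_i\cdot p_j)=p_{w_n(i,j)}$. Theorem \ref{thm:webb} therefore shows that every operation on $P$ is the restriction of a term operation of $\bA_\cG$. For each $r\geq 1$, the map
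\[
(x_1,\dots,x_r)\mapsto(\alpha(x_1),\beta(x_1),\dots,\alpha(x_r),\beta(x_r))
\]
from $A^r$ to $P^{2r}$ is injective, so every function from $A^r$ to $P$ factors through it. Hence every such function is a term operation.

Now let $t$ solve $J$, and let $F\colon A^r\to A$ have values in $J\times\un$. Define $u,v\colon A^r\to P$ by $u(\bar x)=p_i$ and $v(\bar x)=p_j$ when $F(\bar x)=(i,j)$. Both are term operations. If $F(\bar x)=(i,j)$, then $\pi(u(\bar x))=g_i$. As $t[i]=h$, rule (4) applies at each step in the evaluation of $t(g_i)$, and gives $t(g_i)=h_i$. By (5),
\[
t(\pi(u(\bar x)))\cdot v(\bar x)=h_i\cdot p_j=F(\bar x).
\]
So $F$ is a term operation. Taking $J=\un$ gives the statement about primality. For robustness, extend a nonempty partial operation on at most $k$ points to a total operation with the same range, and let $J$ be the set of first coordinates of this range.
\end{proof}

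\begin{lem}\label{lem:no}
Suppose that a polynomial term $u(x)$ other than $x$ induces the identity map on $\bA_\cG$. Then $\cG$ has a solution of length less than $|u|$. In particular, $\bA_\cG$ is inert if $\cG$ has no solution.
\end{lem}
\begin{proof}
For a polynomial term $v(x)$, write $v(P)=\{v(p)\mid p\in P\}$. We show by induction that every $v$ has at least one of the following properties.
\begin{enumerate}[\rm(I)]
\item For some $i$, the set $v(P)$ is disjoint from $W_i$.
\item There is a groupoid term $t$ with $|t|\leq|v|$ such that, for every $i$, the value $t[i]$ is defined and different from $h$, and $v(P)\cap W_i\subseteq\{(i,t[i])\}$.
\item The system $\cG$ has a solution of length at most $|v|$.
\end{enumerate}
If $v$ is $x$ or a constant, then (I) holds, as $P$ misses every $W_i$ and $n\geq2$. If $v=\pi(v_1)$, then (II) holds with $t=x$, since $g_i$ is the only element of $W_i$ in the range of $\pi$.

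Now let $v=v_1\cdot v_2$. If $v_1$ or $v_2$ has (III), then so does $v$, so assume that neither does. A product can lie in $W_i$ only by rule (4), in which case both factors are in $W_i$, or by rule (5), in which case the left factor is $h_i\in W_i$.

Case 1: \emph{$v_1$ has} (I). If $v_1(P)$ misses $W_i$, then so does $v(P)$. Thus $v$ has (I).

Case 2: \emph{$v_1$ has} (II) \emph{and $v_2$ has} (I). No $h_i$ lies in $v_1(P)$, so rule (5) does not apply to any product $v_1(p)\cdot v_2(p)$ with $p\in P$. Hence if $v_2(P)$ misses $W_i$, then so does $v(P)$. Again $v$ has (I).

Case 3: \emph{both $v_1$ and $v_2$ have} (II). Let $t_1,t_2$ be the witnessing terms and put $t=t_1t_2$, so that $|t|\leq|v|$. As in Case 2, rule (5) does not apply. So $v(P)\cap W_i$ is empty if $t[i]$ is undefined, and is contained in $\{(i,t[i])\}$ otherwise. If some $t[i]$ is undefined, then (I) holds. If all are defined and none is $h$, then (II) holds. If all are defined and one is $h$, then by \eqref{eq:star} all are $h$, and (III) holds. This completes the induction.

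The term $u$ induces a surjection, so it is neither a constant nor of the form $\pi(v_1)$. Thus $u=v_1\cdot v_2$, and $v_1(p_i)\cdot v_2(p_i)=p_i$ for each $i$. The element $p_i$ arises as a product only by rule (5), with left factor $h_i$. So $v_1(p_i)=h_i$ for every $i$, and $v_1$ has neither (I) nor (II). Hence it has (III), and $|v_1|<|u|$.
\end{proof}

\begin{thm}\label{thm:gap}
Fix $k\geq1$, $m\geq2$ and a language $\mathcal L\in\EXP$. From a word $z$ one can construct, in polynomial time, a ${\leq}k$-robust algebra with one binary and one unary operation, whose size is a power of $m$, such that\textup:
\begin{itemize}
\item if $z\in\mathcal L$, then the algebra is primal\textup;
\item if $z\notin\mathcal L$, then the algebra is inert.
\end{itemize}
Consequently, any class of finite algebras in this signature that contains the primal algebras of size a power of $m$, and contains no inert algebra, has \EXP-hard membership problem.
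\end{thm}
\begin{proof}
Theorem \ref{thm:kozik} and Lemma \ref{lem:system} give a $k$-solvable system $\cG$ that has a solution if and only if $z\in\mathcal L$. Repeat its partial groupoids until $n\geq m(q+3)$. There is then a power of $m$ between $n(q+3)$ and $n^2$, and we choose $A$ of this size. The tables of $\bA_\cG$ can be computed in polynomial time, and Lemmas \ref{lem:yes} and \ref{lem:no} give the stated properties.
\end{proof}

\begin{remark}\label{rem:rich}
Call a finite signature \emph{rich} if it has at least two symbols of positive arity, and at least one of them has arity $2$ or more. Theorem \ref{thm:gap} holds in every rich signature. Interpret a symbol of arity at least $2$ as $x_1\cdot x_2$, another symbol of positive arity as $\pi(x_1)$, and all remaining symbols as the constant $o$. The term operations are unchanged. Inertness is also preserved, because a polynomial term other than $x$ translates to a polynomial term other than $x$.
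\end{remark}

\section{Reduction to groupoids}\label{sec:groupoid}
We will see in Section \ref{sec:primal} that primality of groupoids is tractable, so Theorem \ref{thm:gap} does not hold for them as it stands. A slightly weaker form does hold, and is enough for idempotent conditions. We add a second coordinate that chooses which operation to apply.

Let $\bB=\langle B;\cdot,\pi\rangle$ be an algebra with a binary and a unary operation, and let $M\geq3$. The groupoid $\bB^{(M)}$ has universe $B\times\uM$ and operation
\[
(a,c)\circ(b,d)=\begin{cases}
(a\cdot b,\ w_M(c,d))&\text{if }(c,d)=(1,0),\\
(\pi(a),\ w_M(c,d))&\text{if }(c,d)=(1,1),\\
(a,\ w_M(c,d))&\text{otherwise.}
\end{cases}
\]
For operations $F$ on $B$ and $F'$ on $\uM$ of the same arity, $F\times F'$ denotes the operation acting as $F$ on first coordinates and as $F'$ on second coordinates.

\begin{lem}\label{lem:groupoid}
\begin{enumerate}[\rm(i)]
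\item If $F$ is a term operation of $\bB$ and $F'$ is any operation on $\uM$ of the same arity, then $F\times F'$ is a term operation of $\bB^{(M)}$.
\item If $\bB$ is inert, then every idempotent polynomial operation of $\bB^{(M)}$ restricts to a projection on $B\times\{0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix the arity, and identify elements of $\uM$ with constant operations. By Theorem \ref{thm:webb}, for each operation $E$ on $\uM$ there is a term $T_E$ in $\circ$ that acts as $E$ on second coordinates. Say that a term $u$ in $\circ$ \emph{represents} $F$ if the first coordinate of its value is always $F$ applied to the first coordinates of its arguments. If $u$ represents $F$, then
\[
(u\circ T_{M-1})\circ T_{F'-1}
\]
induces $F\times F'$, where subtraction is modulo $M$. Indeed, as $M-1\geq2$, the inner product keeps the first coordinate of $u$, and it has second coordinate $0$. The outer product then keeps the first coordinate again, and has second coordinate $F'$.

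It remains to show that every term operation of $\bB$ is represented. Projections are represented by variables. If $F_1$ and $F_2$ are represented, then $F_1\times1$ and $F_2\times0$ are term operations by the previous paragraph. Now $(F_1\times1)\circ(F_2\times0)$ represents $F_1\cdot F_2$, and $(F_1\times1)\circ(F_1\times1)$ represents $\pi(F_1)$.

(ii) Let the variables of a polynomial term range over $B\times\{0\}$. The second coordinate of each subterm is then constant, so each occurrence of $\circ$ always uses the same line of the definition. The first coordinate of the whole term is therefore a polynomial operation of $\bB$. If the term is idempotent, then its second coordinate is $0$ and this polynomial operation is idempotent. It is a projection by Lemma \ref{lem:inert}(i).
\end{proof}

\part{Applications to term existence problems}\label{part:app}

\section{The complexity of Mal'cev conditions}\label{sec:app}
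A trivial Mal'cev condition holds in every algebra. A condition that is not finitely realisable holds in a finite algebra only if it has one element. The same is true of a nontrivial idempotent condition when all basic operations have arity at most $1$, since the idempotent term operations are then projections. For idempotent conditions these are the only easy cases.

\begin{thm}\label{thm:idem}
Let $\Sigma$ be a nontrivial, finitely realisable, idempotent Mal'cev condition, and let $\tau$ be a finite signature with a symbol of arity at least $2$. Deciding whether a finite algebra of signature $\tau$ satisfies $\Sigma$ is \EXP-hard, and is \EXP-complete if $\Sigma$ is strong.

More generally, membership is \EXP-hard for any class of finite algebras of signature $\tau$ that contains all those satisfying $\Sigma$, and each of whose members satisfies some nontrivial idempotent Mal'cev condition.
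\end{thm}
\begin{proof}
Choose a strong condition $\Sigma_0$ from the disjunction $\Sigma$ that is satisfied by an algebra of size $m\geq2$. Given $\mathcal L\in\EXP$ and a word $z$, let $\bB$ be the algebra from Theorem \ref{thm:gap}, and form $\bB^{(M)}$ with $M=m^2$. Make this into an algebra $\mathbf D$ of signature $\tau$ by interpreting one symbol of arity at least $2$ as $x_1\circ x_2$, and all other symbols as constants. Every term operation of $\bB^{(M)}$ is a term operation of $\mathbf D$, and every term operation of $\mathbf D$ is a polynomial operation of $\bB^{(M)}$.

Suppose that $z\in\mathcal L$. By Lemma \ref{lem:power}, the identities of $\Sigma_0$ are satisfied by some term operations of $\bB$. They are also satisfied by some operations on $\uM$, as $M=m^2$. The products of corresponding operations satisfy $\Sigma_0$ too, and are term operations of $\mathbf D$ by Lemma \ref{lem:groupoid}(i). So $\mathbf D$ satisfies $\Sigma$.

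Suppose that $z\notin\mathcal L$. By Lemma \ref{lem:groupoid}(ii), any identities satisfied by idempotent term operations of $\mathbf D$ are satisfied by projections on $B\times\{0\}$, a set with at least two elements. So $\mathbf D$ satisfies no nontrivial idempotent Mal'cev condition.

This proves both hardness statements. The upper bound is Lemma \ref{lem:upper}.
\end{proof}

Recall that a \emph{minority} term is a Mal'cev term that also satisfies $m(x,y,x)\approx y$, and a \emph{Pixley} term is one that also satisfies $m(x,y,x)\approx x$. A \emph{near unanimity} term has arity at least $3$ and returns $x$ whenever all its arguments but one are $x$. For \emph{edge} terms we refer to Berman et al.\ \cite{BIMMVW}, where it is shown that a finite algebra has an edge term if and only if it has a cube term, if and only if it has few subpowers.

\begin{cor}\label{cor:list}
For each of the following, it is \EXP-complete to decide whether a given finite algebra has such a term, and this remains true for groupoids.
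\begin{enumerate}[\rm(i)]
\item A Mal'cev term\textup; a majority term\textup; a minority term\textup; a Pixley term.
\item A near unanimity term of fixed arity $d\geq3$\textup; a $d$-edge term for fixed $d\geq2$.
\item A near unanimity term of some arity\textup; an edge term of some arity.
\end{enumerate}
\end{cor}
\begin{proof}
Each condition is idempotent and nontrivial, and holds in the two-element Boolean algebra. So Theorem \ref{thm:idem} gives hardness. The conditions in (i) and (ii) are strong, and lie in \EXP\ by Lemma \ref{lem:upper}. For (iii), the existence of a cube term is decidable in \EXP\ by \cite{KZ}. An algebra has a near unanimity term if and only if it has a cube term and generates a congruence distributive variety \cite{BIMMVW}, and the latter property is decidable in \EXP\ by \cite{FV}.
\end{proof}

In rich signatures we can dispense with idempotence. The second part of the next theorem shows that the hypothesis of the first part is the weakest possible for a reduction whose YES instances are primal.

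\begin{thm}\label{thm:pointed}
Let $\Sigma$ be a finitely realisable Mal'cev condition.
\begin{enumerate}[\rm(i)]
\item If the pointed set fails $\Sigma$, then deciding $\Sigma$ is \EXP-hard in every rich signature, and is \EXP-complete if $\Sigma$ is strong.
\item If the pointed set satisfies $\Sigma$, then there is a polynomial time algorithm that accepts every primal algebra and rejects every algebra failing $\Sigma$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i), let $m\geq 2$ be the size of an algebra satisfying $\Sigma$. Primal algebras of size a power of $m$ satisfy $\Sigma$ by Lemma \ref{lem:power}, and inert algebras fail it by Lemma \ref{lem:inert}(ii). Now apply Theorem \ref{thm:gap}, Remark \ref{rem:rich} and Lemma \ref{lem:upper}.

For (ii), accept $\bA$ if it has a constant unary term operation. Every primal algebra has one. If $\bA$ has one and $|A|\geq2$, then this operation generates a copy of the clone of the pointed set, so $\bA$ satisfies $\Sigma$. One-element algebras satisfy $\Sigma$ in any case. The test is the usual one for synchronising automata. If a constant term operation exists, then for all $a,b\in A$ the subalgebra of $\bA^2$ generated by $(a,b)$ meets the diagonal. Conversely, this condition allows the range of any nonconstant unary term operation to be reduced by composing with another. The condition can be checked in polynomial time.
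\end{proof}

For example, part (i) shows that it is \EXP-complete to decide whether a finite algebra has term operations making it a monoid, and likewise a group or a Boolean algebra.

Our reductions depend on basic operations that are far from idempotent. Among idempotent algebras some conditions are tractable \cite{FV,hor,KV} while the existence of a semilattice term remains \EXP-complete \cite{FNV}, and we have nothing to add to this. Even for arbitrary algebras, Theorem \ref{thm:pointed} leaves the following.

\begin{problem}
Classify the complexity of the strong Mal'cev conditions that are satisfied by the pointed set.
\end{problem}

\section{Primality and functional completeness}\label{sec:primal}
Rousseau \cite{rou} showed that an algebra with at least two elements and a single basic operation, of arity at least $2$, is primal if and only if it is simple and has no proper subalgebras or nontrivial automorphisms. Functional completeness of such algebras was studied by Rosenberg \cite{ros2}. We need a criterion in the same spirit that allows constants, and we include a direct proof. It contrasts with Theorem \ref{thm:gap}, where no fixed amount of robustness forces primality.

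\begin{pro}\label{pro:four}
Let $\bA$ have at least two elements, exactly one basic operation $f$ of positive arity, and any number of nullary operations. Then $\bA$ is primal if and only if every partial binary operation on at most four points extends to a term operation.
\end{pro}
\begin{proof}
Necessity is clear, so assume the extension property. It also holds for unary operations, by identification of variables. Call a set $X\subseteq A$ \emph{free} if every operation on $A$ with values in $X$ is a term operation. Subsets of free sets are free. If $f$ has arity $r$ and $X_1,\dots,X_r$ are free, then so is $f(X_1,\dots,X_r)$, as we may choose preimages point by point.

We first show that each two-element set $X$ is free. For $a\neq b$ in $A$, choose a unary term operation $e$ with $e(a)\neq e(b)$ and with range as small as possible. If the range had a third element, we could compose $e$ with a term operation that fixes $e(a)$ and $e(b)$ and sends the third element to $e(a)$. So the range has two elements, and after one more composition we may assume that it is $X$. Thus the unary term operations with values in $X$ separate the points of $A$. Every binary operation on $X$ extends to a term operation, and hence so does every operation on $X$. As in the proof of Lemma \ref{lem:yes}, it follows that $X$ is free.

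Next, $f$ is surjective. Indeed, for any $a\neq b$ some unary term interchanges $a$ and $b$. It is neither a variable nor a constant, so its outermost symbol is $f$.

Let $f_0$ be a variable, and let $f_{d+1}$ be $f$ applied to $r$ copies of $f_d$ in disjoint sets of variables. Then $f_{d+d'}$ is obtained by substituting disjoint copies of $f_{d'}$ for the variables of $f_d$. Let $\cC_d$ consist of the subsets of the sets $f_d(X_1,\dots,X_{r^d})$ with all $|X_j|\leq2$. Surjectivity of $f$ gives $\cC_0\subseteq\cC_1$, and hence $\cC_d\subseteq\cC_{d+1}$ for all $d$. So $\cC=\bigcup_d\cC_d$ is closed under setwise application of $f$, and all its members are free. By induction on terms, $\cC$ contains the image of $X^2$ under any binary term operation, whenever $|X|=2$. By the extension property, $\cC$ contains every set of size at most $4$. Choose $d'$ so that all these sets lie in $\cC_{d'}$.

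Now let $Y,Y'\in\cC_d$, with witnessing sets $X_j$ and $X'_j$. Then
\[
Y\cup Y'\subseteq f_d(X_1\cup X'_1,\dots,X_{r^d}\cup X'_{r^d}),
\]
and each $X_j\cup X_j'$ lies in $\cC_{d'}$, so that $Y\cup Y'\in\cC_{d+d'}$. Thus $\cC$ is closed under finite unions. It follows that $A\in\cC$, so $A$ is free and $\bA$ is primal.
\end{proof}

\begin{thm}\label{thm:primal}
Let $\tau$ be a finite signature. If $\tau$ is rich, then primality and functional completeness of finite algebras of signature $\tau$ are both \EXP-complete. Otherwise both are in \PT.
\end{thm}
\begin{proof}
Primal algebras are functionally complete, and inert ones are not, by Lemma \ref{lem:inert}(i). So the first statement follows from Theorem \ref{thm:gap}, Remark \ref{rem:rich} and Lemma \ref{lem:upper}.

If $\tau$ has no symbol of arity at least $2$, then no algebra has either property. In the remaining case $\tau$ has exactly one symbol of positive arity. The criterion of Proposition \ref{pro:four} says that, for any four distinct pairs $(a_1,b_1),\dots,(a_4,b_4)$, the tuples $(a_1,\dots,a_4)$ and $(b_1,\dots,b_4)$ generate $\bA^4$. This can be checked in polynomial time. For functional completeness, apply the same test after adjoining all constants.
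\end{proof}

The robustness of the NO instances in Theorem \ref{thm:gap} extends hardness to the usual weakenings of primality. An algebra is \emph{quasiprimal} if the ternary discriminator is a term operation, and \emph{affine complete} if every operation preserving its congruences is a polynomial operation.

\begin{cor}
In any rich signature, each of the following properties of a finite algebra $\bA$ is \EXP-hard to decide\textup: quasiprimality\textup; affine completeness\textup; and, for fixed $k\geq1$, the property that every operation preserving all subuniverses of $\bA^k$ is a term operation.
\end{cor}
\begin{proof}
Primal algebras have all three properties. Inert algebras are not quasiprimal, by Lemma \ref{lem:inert}(i). In a ${\leq}k$-robust algebra every operation preserves every subuniverse of $\bA^k$, since applying an operation to $k$-tuples evaluates it at no more than $k$ points. So a ${\leq}k$-robust inert algebra fails the third property. Taking $k=2$ shows that a ${\leq}2$-robust inert algebra is not affine complete. Now apply Theorem \ref{thm:gap} and Remark \ref{rem:rich}.
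\end{proof}

\section{The length of Mal'cev terms}\label{sec:length}
An idempotent algebra with a Mal'cev term has a Mal'cev term operation computed by a circuit of polynomial size \cite{KOVZ}. The quantitative form of Lemma \ref{lem:no} shows that this fails in general.

\begin{pro}\label{pro:long}
For every $n\geq6$ there is a primal algebra of size $n^2$, with one binary and one unary operation, in which every idempotent term other than a variable has length greater than $2^{2^{n-6}}$. In particular, every circuit in the basic operations that computes a Mal'cev or majority operation has more than $2^{n-6}$ gates.
\end{pro}
\begin{proof}
Put $\mu=n-5$ and $\Lambda=\lcm(1,\dots,\mu)$, and recall the elementary bound $\Lambda\geq2^{\mu-1}$. Let $G=\{g,h,e_0,\dots,e_{\mu-1}\}$, so that $n=|G|+3$. For each $d\in\{1,\dots,\mu\}$ take the partial groupoid on $G$ whose only products are
\[
gg=e_0,\qquad e_ae_a=e_{(a+1)\bmod d}\quad(0\leq a<d),\qquad ge_{d-1}=h.
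\]
Repeat these to obtain a list $\cG$ of length $n$. Only the term $x$ ever has value $g$. So a term with value $h$ in one of the partial groupoids is $xt$ for some $t\neq x$, and in the others its value is $h$ or undefined. Thus $\cG$ is a system. If $t_0=xx$ and $t_{a+1}=t_at_a$, then $xt_{\Lambda-1}$ is a solution. So $\bA_\cG$, which has universe $\un\times\un$, is primal by Lemma \ref{lem:yes}.

Suppose that a term $t$ has a value of the form $e_a$ in each of the partial groupoids. We claim that there is an integer $\nu\geq0$ such that $|t|\geq2^{\nu+1}$ and, for each modulus $d$, the value of $t$ is $e_{\nu\bmod d}$. If $t=xx$, take $\nu=0$. Otherwise $t$ is a product of two terms of the same kind, and their values agree for every modulus. If $\nu_1$ and $\nu_2$ work for these, then $\nu=\min(\nu_1,\nu_2)+1$ works for $t$. This proves the claim.

Every solution has the form $xt$, where $t$ is as in the claim and $\Lambda$ divides $\nu+1$. So every solution has length greater than $2^\Lambda$. Given an idempotent term of $\bA_\cG$ other than a variable, identify its variables and apply Lemma \ref{lem:no} to see that its length also exceeds $2^\Lambda$. Finally, a circuit with $s$ unary and binary gates unfolds to a term of length at most $2^s$.
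\end{proof}

\end{document}
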